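\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\mathbf q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\title[Quartic $L$-functions beyond the square root]{The first moment of primitive quartic $L$-functions beyond square-root cancellation}
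\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M41, 11L05, 14F20, 16T05}
\keywords{Central values, quartic $L$-functions, function fields, double Dirichlet series, Nichols algebras}
\begin{document}

\begin{abstract}
For $q\equiv3\pmod4$, Hong found two terms in the first moment of primitive quartic $L$-functions of genus $g$ over $\F_q[T]$, with error $O(q^{(16/33+\eps)g})$. We reduce the exponent $16/33$ to $5/16$ for $q>10^6$. For all $q>6000$ we obtain an exponent below $1/3$, so the error is smaller by a power than the square root of the size of the family. For every $q$ we obtain the exponent $7/15$, and a smaller one when $q\ge43$. The proof uses the weight filtration of a perverse sheaf to factor the double Dirichlet series into a matrix of rational functions and a vector of convergent series.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
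Fix a prime power $q\equiv3\pmod4$. For $g\in3\mathbb Z_{\ge0}$, let $\mathcal M(g)$ be the sum of $L_q(1/2,\chi)$ over the primitive quartic Dirichlet characters $\chi$ of genus $g$ over $\F_q[T]$ whose square is also primitive. The family has size $\asymp X=q^{2g/3}$. Hong~\cite[Theorem~1.1]{Hong} proved that
\begin{equation}\label{eq:hong}
 \mathcal M(g)=C_qq^{2g/3}+(\alpha_rg+\beta_r)q^{g/2}+O_{q,\eps}\bigl(q^{(16/33+\eps)g}\bigr),
\end{equation}
where $r\equiv g/3+1\pmod4$ and the constants are explicit, with $C_q>0$ and $\alpha_r<0$. The error is $X^{8/11+\eps}$.

The cubic first moment over $\F_q[T]$ was evaluated by David, Florea and Lal\'in~\cite{DFL}. Hecke families of any order over fields with enough roots of unity are treated by Diaconu, Ion, Pa\c sol and Popa~\cite{DIPP}. For the smoothed analogue of \eqref{eq:hong} over $\mathbb Q$, Hong~\cite{HongQ} has recently obtained the error $X^{7/10+\eps}$ under the generalized Riemann hypothesis. The natural goal is $X^{1/2+\eps}=q^{(1/3+\eps)g}$. We show that for large $q$ the error is smaller than this.

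\subsection{Main results}
Put
\begin{align*}
 W_1(\rho)&=6\rho^2+12\rho^3+22\rho^4+16\rho^5+12\rho^6+4\rho^7+\rho^8,\\
 W_2(\rho)&=1+(4\rho-1)(1+\rho)^4(1+\rho^2)^3-W_1(\rho).
\end{align*}
These polynomials have nonnegative coefficients and no constant term. Let $\rho_q$ be the positive solution of
\begin{equation}\label{eq:rhoq}
 q^{-1/2}W_1(\rho)+q^{-1}W_2(\rho)=1,
\end{equation}
and set
\[
 \theta_q=\min\left\{\frac7{15},\ \max\left\{\frac5{16},\ \frac13-\frac{2\log\rho_q}{3\log q}\right\}\right\}.
\]

\begin{theorem}\label{main}
Let $q\equiv3\pmod4$ be a prime power. For $g\in3\mathbb Z_{\ge0}$ and every $\eps>0$,
\[
 \mathcal M(g)=C_qq^{2g/3}+(\alpha_rg+\beta_r)q^{g/2}+O_{q,\eps}\bigl(q^{(\theta_q+\eps)g}\bigr),
\]
with the constants of \eqref{eq:hong}.
\end{theorem}

\begin{corollary}\label{cor}
The error in Theorem~\ref{main} is
\begin{enumerate}
\item $O(q^{(5/16+\eps)g})$, that is $O(X^{15/32+\eps})$, if $q>10^6$;
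\item $O(q^{(1/3-\delta)g})$ for some $\delta=\delta(q)>0$, if $q>6000$;
\item $O(q^{(7/15-\delta)g})$ for some $\delta=\delta(q)>0$, if $q\ge43$;
\item $O(q^{(7/15+\eps)g})$, that is $O(X^{7/10+\eps})$, for every $q$.
\end{enumerate}
\end{corollary}

As $7/15<16/33$, this improves \eqref{eq:hong} for every $q$. We do not reach square-root cancellation for small $q$, and we do not claim that $5/16$ is optimal. Formula \eqref{eq:hong} is used only to identify the constants.

\subsection{Main contributions and method of proof}
The moment is a coefficient of a double Dirichlet series $A(u,v)$, whose terms are Frobenius traces on a perverse sheaf. The top piece of the weight filtration of this sheaf is a middle extension. Its series is a non-Kummer form of one of the multiple Dirichlet series of Sawin~\cite{Sawin} and Sawin--Whitehead~\cite{SW}, and we compute it in closed form. The lower pieces play the role of the sieve. They introduce new kinds of points in the configurations over which we sum.

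The main step is to take the full direct image across $T=0$ for the original kinds of points only. This factors $A(u,v)$ into a rational matrix, which carries all the poles, and a vector governed by relative Tor groups of a Nichols algebra. We bound these groups by means of a Poincar\'e--Birkhoff--Witt basis. The bound would stop at the exponent $1/3$ if some basis element in the first layer of the filtration had square zero. A calculation in two representations of quantum $\mathfrak{sl}(2|2)$ excludes this.

The passage between configuration spaces and braided algebras comes from \cite{BFS,ETW,KS}. The weight filtration on a quantum shuffle algebra, and the comparison of its associated graded algebra with a finite Nichols algebra, are due to Ma~\cite{Ma1}. See also \cite{Ma2} for applications of homological vanishing to character sums. The slope factorization in Section~\ref{sec:tor} is a braided version of one of Baumann~\cite[Section~2]{Bau}; compare the slope subalgebras of Negu\c t~\cite{Neg}.

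Part (4) of Corollary~\ref{cor} has a separate, analytic proof. Its exponent is that of \cite{HongQ}. The use of cancellation in M\"obius sums and of an auxiliary variable in the local factors appears there too.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects notation and quoted results. Section~\ref{sec:weight} studies the weight filtration, and Section~\ref{sec:top} evaluates the series of its top piece. Section~\ref{sec:tor} bounds the Tor groups, and Section~\ref{sec:cont} deduces the continuation of $A(u,v)$. Section~\ref{sec:small} contains the argument valid for all $q$. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Quartic characters}
Put $Q=q^2$, and write a bar for the conjugation of $\F_Q[T]$ over $\F_q[T]$. Fix $\iota\in\F_Q^\times$ with $\bar\iota=-\iota$, and a character $\chi$ of order four on $\F_Q^\times$. It is trivial on $\F_q^\times$. The letters $F$ and $N$ denote monic polynomials over $\F_Q$ and $\F_q$, respectively. The quartic symbol is
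\[
 \chi_F(x)=\chi(\Res(F,x)),\qquad \Res(F,x)=\prod_{F(z)=0}x(z).
\]
Thus $\chi_F(F')=\chi_{F'}(F)$ for monic $F'$, and $\chi_{\bar F}(\bar x)=\overline{\chi_F(x)}$. Define
\[
 A(u,v)=\sum_{F\bar F\text{ squarefree}}\ \sum_N\chi_F(N)u^{\deg F}v^{\deg N}.
\]
By \cite[Lemma~2.1]{Hong}, $\mathcal M(g)$ is the coefficient of $u^{g/3+1}$ in $A(u,q^{-1/2})$. The polar factor will be
\[
 \mathcal D(u,v)=(1-q^2u)(1-q^4v^4)(1-q^8u^4v^4)(1-q^{10}u^4v^8).
\]
We also put
\begin{equation}\label{eq:H}
 [x,F]=\iota(x\bar F-\bar xF)\in\F_q[T],\qquad
 H(F,N)=\sum_{\substack{x\bmod F\\ [x,F]\equiv N\bmod F\bar F}}\chi_F(x).
\end{equation}
If $(F,\bar F)=1$, then $H(F,N)=\chi_F(N)$, because $\Res(F,\iota\bar F)\in\F_q^\times$.

\subsection{Nichols algebras}
Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$, and write $e_{12}=e_1+e_2$, and so on. For $\lambda\in\mathbb Z^3$ put
\[
 a(\lambda)=\lambda_2,\quad b(\lambda)=\lambda_1-\lambda_3,\quad d(\lambda)=\lambda_1+\lambda_3,\quad|\lambda|=\lambda_1+\lambda_2+\lambda_3.
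\]
With $\zeta=e^{\pi i/4}$, we braid $\mathbb Z^3$-graded vector spaces by the symmetric bicharacter
\[
 \bq(\lambda,\lambda')=(-1)^{|\lambda||\lambda'|}\zeta^{a(\lambda)b(\lambda')+a(\lambda')b(\lambda)}.
\]
The order of $\bq(\lambda,\lambda)$ divides four. It is two exactly when one of $a(\lambda),b(\lambda)$ is odd and the other is divisible by four.

We write $\sB(Y)$ for the Nichols algebra of a graded space $Y$. It is isomorphic to its graded dual. Let $\sB$ be the Nichols algebra on generators $x_1,x_2,x_3$ of degrees $e_1,e_2,e_3$. This is the positive part of small quantum $\mathfrak{sl}(2|2)$. By \cite[Section~5.1]{AA}, it has PBW generators of height two in degrees $e_1,e_2,e_3,e_{123}$, and of height four in degrees $e_{12},e_{23}$. Its Hilbert series is therefore
\begin{equation}\label{eq:hilbB}
 \sB(t)=(1+t_1)(1+t_2)(1+t_3)(1+t_1t_2t_3)\frac{1-t_1^4t_2^4}{1-t_1t_2}\,\frac{1-t_2^4t_3^4}{1-t_2t_3}.
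\end{equation}
By the same reference, it is defined by $x_2^2=0$ and one relation in each of the degrees
\begin{equation}\label{eq:rels}
 (2,0,0),\quad(0,0,2),\quad(1,2,1),\quad(1,0,1),\quad(4,4,0),\quad(0,4,4).
\end{equation}

In a \emph{twisted tensor product} of graded algebras, homogeneous elements of different factors commute up to a scalar given by a bicharacter.

\begin{theorem}[{Kharchenko \cite[Theorems~2 and 3]{Kh}}]\label{PBW}
Consider a connected graded bialgebra with diagonal braiding and finite-dimensional graded pieces, generated by primitive elements. It has an algebra filtration whose associated graded algebra is a twisted tensor product of algebras $\C[y]/(y^{n_y})$. The height $n_y$ is either infinite or the order of $\bq(\deg y,\deg y)\ne1$.
\end{theorem}
This is stated in \cite{Kh} for finitely many generators, which suffices because each degree involves only finitely many. Passing to an associated graded algebra cannot decrease the dimension of a Tor group in any degree, as one sees by filtering the bar complex.

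\subsection{Sheaves on configuration spaces}
Let $Y=\bigoplus_{\lambda\ne0}Y_\lambda$ be graded by $\mathbb N^3$. Consider configurations of points of $\C$, each colored by a degree $\lambda$. On configurations of distinct points, $Y$ defines a local system with fiber $\bigotimes Y_{\lambda_i}$, where a half turn acts by $-\bq(\lambda,\lambda')$ times the flip. For a perverse sheaf $\cP$, let $\Phi(\cP)$ be its compactly supported cohomology on the set of configurations contained in $\mathbb R$.

\begin{theorem}[{Kapranov--Schechtman \cite[Section~2]{KS16}, \cite[Section~3.3]{KS}}]\label{KS}
\leavevmode
\begin{enumerate}
\item If $\cP$ is constructible for the diagonal stratification, possibly refined by the origin, then $\Phi(\cP)$ lies in degree zero. So $\Phi$ is exact.
\item If $\cP$ is factorizable, then $\Phi(\cP)$ is functorially a connected braided bialgebra. The extension by zero of the local system of $Y$ gives the tensor algebra of $Y$. The middle extension gives $\sB(Y)$.
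\item At configurations supported at one point, the stalk of a factorizable $\cP$ has cohomology $\Tor_j^{\Phi(\cP)}(\C,\C)$ in degree $-j$.
\item The configurations occupying exactly $j$ horizontal lines have compactly supported cohomology $\Phi(\cP)_+^{\otimes j}$, in degree $j$. The coboundary that splits one line into two is the coproduct. Thus $H_c^*(\cP)$ is computed by the cobar complex.
\end{enumerate}
\end{theorem}

We apply this to $\ell$-adic sheaves over $\overline\F_q$, with $\overline{\mathbb Q}_\ell\cong\C$. Once the points are ordered, the sheaves concerned are built from Kummer sheaves of order dividing four on the strata of the arrangement $z_i=z_j$, $z_i=0$, $z_i=1$. These are tame, and the spaces $\overline M_{0,n}$ resolve the closures of the strata with relative normal crossings over $\mathbb Z$. Hence the categories they generate over $\overline\F_q$ and over $\C$ are equivalent, compatibly with perversity, direct images and cohomology \cite[6.1.9--6.1.10]{BBD}, \cite[Expos\'e~XIII]{SGA1}. Taking invariants returns us to unordered points. We use the comparison for dimensions and bialgebra structures, and never for the action of Frobenius. The standard facts on weights are in \cite[Section~5]{BBD}.

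\section{The weight filtration}\label{sec:weight}
\subsection{Factorizable sheaves}
Let $\cX_\lambda$ be the affine space of triples $(F_1,N,F_3)$ of monic polynomials of degrees $\lambda$. We regard a triple as a configuration of points colored by $e_1,e_2,e_3$. Give $\cX=\bigsqcup\cX_\lambda$ the $\F_q$-structure in which Frobenius exchanges $F_1$ and $F_3$. Its rational points are the triples $(F,N,\bar F)$.

For a map $f$ to the norm one torus of $\F_Q/\F_q$, let $\cK(f)$ be the pullback of the Lang sheaf of the character $R/\bar R\mapsto\chi(R)$. Geometrically it is a Kummer sheaf of order four. Put $f(F,N)=\Res(F_1,N)/\Res(F_3,N)$. On $\cX_\lambda$, the word \emph{trace} will mean $(-1)^{|\lambda|}$ times the trace of Frobenius. A pure sheaf of weight $|\lambda|-k$ will be said to have \emph{depth} $k$.

Call a mixed perverse sheaf $\cP$ on $\cX$ \emph{factorizable} if it is translation equivariant and its pullback to the space of pairs of disjoint configurations is identified, associatively and commutatively, with
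\begin{equation}\label{eq:fact}
 (\cP\boxtimes\cP)\otimes\cK\bigl(f(F,N')f(F',N)\bigr).
\end{equation}
This pullback is \'etale, so $\gr^W\cP$ is factorizable too.

\begin{lemma}\label{colors}
Let $\cP$ be factorizable. There is a space $Y=\bigoplus Y_\lambda$, graded by depth and with a Frobenius structure, with the following property. Let $\cI$ be the middle extension of the local system of $Y$. Then $\gr^W\cP$ is the direct image of $\cI$ under the finite map that replaces a point of color $\lambda$ by a cluster of degree $\lambda$. The sheaf $\cI$ satisfies \eqref{eq:fact}, compatibly with Frobenius.
\end{lemma}
\begin{proof}
A pure perverse sheaf decomposes canonically by strict supports. By translation equivariance, the summand of $\gr^W\cP$ supported in the small diagonal of $\cX_\lambda$ is geometrically constant. Call it $Y_\lambda[1]$.

Near a general point of the support of any constituent, that support lies in one diagonal stratum, with clusters $\lambda_1,\dots,\lambda_n$ say. By \eqref{eq:fact}, the summand supported in this stratum is $\boxtimes Y_{\lambda_i}[1]$, tensored with the Kummer factors and descended by commutativity. Between two clusters the Kummer factor is that of $(z-z')^{ab'+a'b}$. Together with the signs from the shifts, this gives the local system of $Y$. The lemma follows because finite direct image commutes with middle extension.
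\end{proof}

Let $\mathcal F$ be the extension by zero of $\cK(f(F,N))[|\lambda|]$ from the affine open set where $F_1F_3$ is squarefree and prime to $N$. It is perverse and factorizable, and its traces are the terms of $A(u,v)$. Its depth zero quotient is the middle extension, which we call $\cI^0$. Let $h(F,N)$ be the trace of $\cI^0$.

From now on $Y$ and $\cI$ are those of $\mathcal F$. The depth zero part of $Y$ is spanned by $x_1,x_2,x_3$. Put
\[
 \sA=\Phi(\mathcal F),\qquad\sG=\sB(Y)=\bigoplus_{\lambda,k}\sG^k_\lambda,
\]
where $k$ is the depth. The sheaf $\mathcal F$ is a quotient of the extension by zero from distinct points, and it is constant on $\cX_{2e_2}$. By Theorem~\ref{KS}, $\sA$ is therefore generated by $x_1,x_2,x_3$, with $x_2^2=0$. The weight filtration gives a multiplicative filtration $\sA^{\ge k}$ with $\gr\sA=\sG$. In particular, with $I=\sA^{\ge1}$, we have $\sA/I=\sG^0=\sB$.

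\subsection{The first layer}
Let $\sL$ consist of the $y\in\sG^1$ for which the component of the coproduct $\Delta y$ in $\sG^1\otimes\sB$ is $y\otimes1$. Multiplication gives $\sL\otimes\sB\cong\sG^1$.

\begin{lemma}\label{layer}
\leavevmode
\begin{enumerate}
\item Coefficientwise, $\sum_\gamma\dim\sL_\gamma\,\rho^{d(\gamma)}\le W_1(\rho)$.
\item If $\bq(\gamma,\gamma)=-1$, then multiplication $\sL_\gamma\otimes\sL_\gamma\to\sG$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The depth one part of $Y$ is a quotient of $I/(\sA_+I+I\sA_+)$. So it has at most one basis vector $y_\lambda$ for each $\lambda$ in \eqref{eq:rels}, and no others. By \cite[Proposition~3.5]{AHS}, $\sL$ is the direct sum of the simple Yetter--Drinfeld modules $\sL(\lambda)=\operatorname{ad}(\sB)y_\lambda$. These are simple lowest weight modules for small quantum $\mathfrak{sl}(2|2)$. Explicitly, let $\sF_j=\operatorname{ad}x_j$, and let $\sE_jy$ be the coefficient of $x_j\otimes{}$ in $\Delta y$. After rescaling $\sE_j$ on each weight space,
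\[
 \sE_j\sF_l+\sF_l\sE_j=\delta_{jl}[h_j],\qquad(h_1,h_2,h_3)=(a,b,-a),\qquad[n]=\frac{\zeta^n-\zeta^{-n}}{\zeta-\zeta^{-1}}.
\]
A vector in $\sL(\lambda)$ of weight other than $\lambda$ is zero if every $\sE_j$ kills it. The last three degrees in \eqref{eq:rels} thus give one-dimensional modules, which contribute $\rho^2+2\rho^4$.

For the others, grade by the \emph{level} $\gamma_1-\gamma_2+\gamma_3$. The even roots $e_{12},e_{23}$ have level zero and give two copies of small quantum $\mathfrak{sl}_2$. The simple even module of lowest weight $\gamma$ is $V_{n,n'}$, of dimension $(n+1)(n'+1)$, where $0\le n,n'\le3$ and
\[
 n\equiv-a(\gamma)-b(\gamma),\qquad n'\equiv b(\gamma)-a(\gamma)\pmod4.
\]
The root vectors of level one span $V_{1,1}$. Hence each level above the bottom is a quotient of the tensor product of $V_{1,1}$ with the level below.

The bottom and top levels are simple. Their lowest weights are obtained from $\lambda$ by odd reflections \cite{Heck}: along $e_2$ for the bottom, and along $e_1,e_3,e_{123}$ in turn for the top. The reflection along $e$ adds $e$ to the current weight $\gamma$ if $\bq(e,\gamma)^2\ne1$, and otherwise leaves it fixed.

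For $\lambda=(2,0,0)$, the extreme levels are $1$ and $3$. Both are $V_{1,1}$, with lowest weights $(2,1,0)$ and $(3,1,1)$. Level $2$ is a quotient of $V_{2,2}\oplus V_{2,0}\oplus V_{0,2}\oplus V_{0,0}$, and $V_{2,2}$ occurs, with lowest weight $\lambda$. Since $\sF_1y_\lambda=\sF_3y_\lambda=0$, the weights $\lambda+e_{12}$ and $\lambda+e_{23}$ have multiplicity one. So $V_{2,0}$ and $V_{0,2}$ are absent, and the contribution is at most $2\rho^2(1+\rho+\rho^2)^2$. On levels $1$ and $3$ the pairs $(a,b)$ are $(1,2),(2,1),(2,3),(3,2)$, and on level $2$ we have $a\equiv b\pmod2$. Thus no weight has $\bq(\gamma,\gamma)=-1$. The case $\lambda=(0,0,2)$ is symmetric.

For $\lambda=(1,2,1)$, the extreme levels are $0$ and $2$. Both are $V_{2,2}$, with lowest weights $(1,2,1)$ and $(2,2,2)$. Level $1$ is a quotient of $V_{3,3}\oplus V_{1,3}\oplus V_{3,1}\oplus V_{1,1}$, whose summands have lowest weights $\lambda-e_2$, $\lambda+e_1$, $\lambda+e_3$, $\lambda+e_{123}$. The first cannot occur, and the next two do. Put $y=y_\lambda$. Since $\sF_2y=0$ and $\sF_1\sF_3=-\sF_3\sF_1$, the weight space of $\lambda+e_{123}$ is spanned by
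\[
 (y_1,y_2,y_3)=(\sF_1\sF_2\sF_3y,\ \sF_2\sF_1\sF_3y,\ \sF_3\sF_2\sF_1y).
\]
The operators $\sE_1,\sE_2,\sE_3$ send this triple to
\[
 ([3],-[2],0)\,\sF_2\sF_3y,\qquad(1,0,1)\,\sF_1\sF_3y,\qquad(0,-[2],-[3])\,\sF_2\sF_1y,
\]
respectively. Hence $[2]y_1+[3]y_2-[2]y_3=0$, and level $1$ is $V_{1,3}\oplus V_{3,1}$. The contribution is $\rho^2(1+\rho^2)(1+4\rho+7\rho^2+4\rho^3+\rho^4)$. Adding the contributions proves (1).

The only weights of $\sL$ with $\bq(\gamma,\gamma)=-1$ are the four weights common to this $V_{1,3}$ and $V_{3,1}$. For such a weight, $\sL_\gamma$ has a basis $y'\in V_{1,3}$, $y''\in V_{3,1}$. Suppose that $t\in\sL_\gamma\otimes\sL_\gamma$ has product zero. Applying $\Delta$ and projecting to $\sL\otimes\sL$ gives $(1+c)t=0$, where $c$ is the Yetter--Drinfeld braiding. On $\sL_\gamma\otimes\sL_\gamma$, the map $-c$ is the flip followed by the quasi-$R$-matrix $\Theta$. So $t$ is symmetric and $\Theta t=t$.

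Up to invertible Cartan factors, $\Theta$ is an ordered product over the positive roots $e$ of series $1+c_e\sF_e\otimes\sE_e+\cdots$, with $c_e\ne0$ \cite{AY}. Take the convex order beginning $e_2,e_{12},e_{23}$. The components of $\Theta t=t$ of simple degree show that each $\sF_j\otimes\sE_j$ kills $t$. The components of degrees $e_{12},e_{23}$ then show that $\sF_e\otimes\sE_e$ kills $t$ for both even roots.

For $e=e_{23}$, the vector $y'$ lies inside a string of length four, so $\sF_ey'$ and $\sE_ey'$ are nonzero. Also one of $\sF_ey''$, $\sE_ey''$ is nonzero. Thus the coefficient of $y'\otimes y'$ in $t$ vanishes, as does one of the two equal mixed coefficients. The root $e_{12}$ disposes of $y''\otimes y''$. Hence $t=0$.
\end{proof}

\subsection{The deeper layers}
\begin{lemma}\label{hilb}
For $0<\rho<\rho_q$, the series $\sum\dim\sG^k_\lambda\,q^{-k/2}\rho^{d(\lambda)}$ converges. Moreover $\sG^k_\lambda=0$ if $d(\lambda)>8k+10$.
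\end{lemma}
\begin{proof}
For the grading $d$, the Hilbert series of $\sB$ is $\sB(\rho)=2(1+\rho)^4(1+\rho^2)^3$. Let $\mathsf T=\C\langle x_1,x_2,x_3\rangle/(x_2^2)$, and let $J$ be the kernel of $\mathsf T\to\sB$. Then
\[
 \mathsf T_+/J\mathsf T_+\cong(\sB\otimes x_1)\oplus(\sB\otimes x_3)\oplus(\sB/\sB x_2\otimes x_2)
\]
maps onto $\sB_+$ with kernel $J/J\mathsf T_+$. Since $\sB$ is free over $\C[x_2]/(x_2^2)$, this kernel has Hilbert series $1+(2\rho-\frac12)\sB(\rho)=W_1+W_2$, of degree $11$. It maps onto $I/I\sA_+$. The latter maps onto $\sG^1/\sG^1\sB_+\cong\sL$, with kernel the image of $\sA^{\ge2}$.

The right ideal $I$ is therefore generated by graded spaces $U_1\subset I$ and $U_2\subset\sA^{\ge2}$, where $U_1\cong\sL$ and $U_1\oplus U_2$ has series at most $W_1+W_2$. If $B$ is a graded complement of $I$, then $\sA=\sum_n(U_1+U_2)^nB$. A product with $n_1$ factors from $U_1$ and $n_2$ from $U_2$ lies in $\sA^{\ge n_1+2n_2}$ and has $d\le8n_1+11n_2+10$. This proves the second assertion. By Lemma~\ref{layer}(1), it also bounds the series by
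\[
 \sB(\rho)\sum_{n\ge0}\bigl(q^{-1/2}W_1(\rho)+q^{-1}W_2(\rho)\bigr)^n.\qedhere
\]
\end{proof}

\section{The generating series of the middle extension}\label{sec:top}
Define
\begin{equation}\label{eq:Z}
 Z(u,v)=\frac1{1-q^{10}u^4v^8}\left(\frac{qv}{(1-qv)(1-q^2uv)}+\frac{1+q^9u^4v^4}{(1-q^2u)(1-q^8u^4v^4)}\right).
\end{equation}

\begin{proposition}\label{top}
We have $\sum_{F,N}h(F,N)u^{\deg F}v^{\deg N}=Z(u,v)$.
\end{proposition}
We first sum the elementary function $H$ of \eqref{eq:H}, and then compare it with $h$.

\subsection{A recurrence}
\begin{lemma}\label{euclid}
We have $\sum_{F,N}H(F,N)u^{\deg F}v^{\deg N}=(1-qu)(1-q^8u^4v^8)Z(u,v)$.
\end{lemma}
\begin{proof}
Let $c(m,n)$ be the coefficient of $u^mv^n$ on the left, taken to be zero for negative indices. For $n\ge2m$, the polynomials $N$ are equidistributed modulo $F\bar F$. So $c(m,n)=q^{n-2m}f_m$, where $f_m=\sum_{\deg F=m}\sum_{x\bmod F}\chi_F(x)$. Only fourth powers $F$ contribute, and
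\[
 \sum_mf_mt^m=\frac{1-q^8t^4}{1-q^{10}t^4}.
\]

In general, $(q-1)c(m,n)$ is the sum of $\chi_F(x)$ over $\deg F=m$ and $x\in\F_Q[T]/\F_q[T]F$ with $\deg[x,F]=n$. Write $x/F=\xi+\iota\eta$ with $\xi,\eta\in\F_q(T)$. The condition is $\deg\eta=n-2m$, and $\xi$ is taken modulo $\F_q[T]$.

Suppose $n<2m$, and choose $\deg\xi<0$. Then $x=F'/\kappa$, with $F'$ monic of degree $m'<m$ and $\kappa\in\F_Q^\times$. Put $x'=\kappa F$. Then $\deg[x',F']=n$, and reciprocity gives
\[
 \chi_F(x)=\overline{\chi(\kappa)}^{\,m+m'}\chi_{F'}(x').
\]
Conversely, take a class $x'\bmod\F_q[T]F'$ with $\deg[x',F']=n$, and count its members of degree $m$. There are none if $m'<n-m$. If $m'>n-m$, there are $(q-1)q^{m-m'}$, all with $\kappa\in\F_q^\times$. If $m'=n-m$, then $\kappa$ runs over representatives of the nontrivial cosets of $\F_q^\times$, each $q^{m-m'}$ times. Thus
\[
 c(m,n)=\epsilon_nq^{2m-n}c(n-m,n)+(q-1)\sum_{n-m<m'<m}q^{m-m'}c(m',n)\qquad(n<2m),
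\]
where $\epsilon_n=q$ if $4\mid n$ and $\epsilon_n=-1$ otherwise.

The recurrence is invariant under $(m,n)\mapsto(m+4,n+8)$. Our series is therefore $\sum f_m(uv^2)^m$ times the solution with $f_0=1$ and all other $f_m=0$. For that solution, with $t=qu$, induction on $m$ gives
\[
 q^{-n}\sum_mc(m,n)u^m=\begin{cases}(1-t)/(1-qt),&n=0,\\1-t^n,&4\nmid n,\\1-t^n+(q+1)t^n(1-t)/(1-qt),&4\mid n,\ n>0.\end{cases}
\]
Summing over $n$ gives $1-qu$ times the bracket in \eqref{eq:Z}.
\end{proof}

\subsection{Comparison with the middle extension}
\begin{proof}[Proof of Proposition~\ref{top}]
Let $\widetilde\cX\to\cX$ parametrize the pairs of units $y_1\bmod F_1$, $y_3\bmod F_3$ with $\iota(y_1F_3-y_3F_1)\equiv N\bmod F_1F_3$. On each component let $\tilde f$ be the constant multiple of $\Res(F_1,y_1)/\Res(F_3,y_3)$ that equals $f(F,N)$ when $(F_1,F_3)=1$. The constant is one if $\lambda_1=\lambda_3$. Let $\mathcal H$ be the direct image with compact support of $\cK(\tilde f)[|\lambda|]$. Its trace is $H$.

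If $(F_1,F_3)$ has degree $n$, the fiber has dimension at most $n$. It is empty unless this common divisor divides $N$, which happens in codimension $2n$. So $\widetilde\cX_\lambda$ has dimension $|\lambda|$ and is a local complete intersection, and $\cK(\tilde f)[|\lambda|]$ is perverse. The same count gives the support condition for $\mathcal H$. The map is affine, so Artin vanishing gives the cosupport condition. Hence $\mathcal H$ is perverse. It is factorizable by the Chinese remainder theorem: in the notation of \eqref{eq:H}, substitute $x\equiv x'N''/\bar F''\bmod F'$ and $x\equiv x''N'/\bar F'\bmod F''$.

Let $Y'$ be the space attached to $\mathcal H$ by Lemma~\ref{colors}. The fiber over $(T^{\lambda_1},T^{\lambda_2},T^{\lambda_3})$ is a point if at most one $\lambda_j$ is nonzero. It is the product of an affine space and $\mathbb A^1\setminus\{0,1\}$ if $\lambda_1=\lambda_2=\lambda_3>0$. In all other cases its Euler characteristic is zero. By Theorem~\ref{KS}(3), the reciprocal of the Hilbert series of $\sB(Y')$ at $-t$ is
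\[
 1+\sum_{j=1}^3\frac{t_j}{1-t_j}-\frac{t_1t_2t_3}{1-t_1t_2t_3}
 =\frac{(1-t_1t_2)(1-t_2t_3)(1-t_1t_3)}{(1-t_1)(1-t_2)(1-t_3)(1-t_1t_2t_3)}.
\]
By \eqref{eq:hilbB}, the Hilbert series is
\[
 \frac{\sB(t)}{(1-t_1t_3)(1-t_1^4t_2^4)(1-t_2^4t_3^4)}.
\]
The degrees $\lambda=(1,0,1),(4,4,0),(0,4,4)$ satisfy $\bq(\lambda,\lambda)=1$ and $\bq(\lambda,\cdot)^2=1$. Adjoining one generator in each of them to $x_1,x_2,x_3$ therefore produces this series. The Hilbert series of a Nichols algebra determines its graded space of generators, by induction on the degree. So this is $Y'$.

The three new colors have trivial Kummer factors, and each carries the sign local system. Taking traces in Lemma~\ref{colors}, we find constants $c_1,c_2$ with
\begin{equation}\label{eq:conv}
 H(F,N)=\sum_{D,E}\mu(D)\mu(E)c_1^{\deg D}c_2^{\deg E}\,h\left(\frac F{DE^4},\frac N{(E\bar E)^4}\right).
\end{equation}
Here $D\in\F_q[T]$ and $E\in\F_Q[T]$ are monic, and $\mu$ is the M\"obius function of the respective ring. Since $H(T,1)=0$ and $h(T,1)=1$, we have $c_1=1$.

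For $\pi=T-\iota$ we have $H(\pi^4,(\pi\bar\pi)^4)=0$, so $c_2=h(\pi^4,(\pi\bar\pi)^4)$. The stalk here is the tensor product of two stalks exchanged by Frobenius. Thus $c_2$ is the trace over $\F_Q$ of $\cI^0$ on the small diagonal of $\cX_{(4,4,0)}$. On that component, $\mathcal H$ is an extension by zero, and there is an exact sequence
\[
 0\to Y'_{(4,4,0)}[1]\to\mathcal H\to\cI^0\to0.
\]
So the stalk of $\cI^0$ is $Y'_{(4,4,0)}[2]$.

For fixed $F_1$, the sheaf $\mathcal H$ is a shifted multiplicative local system on the units modulo $F_1$. It has no cohomology unless $F_1$ is a fourth power. Hence $H_c^1(\mathcal H)=H_c^9(\mathbb A^4\times\mathbb G_m)$, on which Frobenius acts by $Q^4$. By Theorem~\ref{KS}(4), $H_c^0(\cI^0)=0$, so $Y'_{(4,4,0)}(-1)$ embeds in this group. This gives $c_2=Q^3$. The sums over $D$ and $E$ in \eqref{eq:conv} now give the factor $(1-qu)(1-q^8u^4v^8)$, and Lemma~\ref{euclid} completes the proof.
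\end{proof}

\section{Bounds for the Tor groups}\label{sec:tor}
We regard $\sB$ as a $\sG$-module on which elements of positive depth act by zero.

\begin{proposition}\label{tor}
If $0<\rho<\min(\rho_q,q^{1/32})$, then
\[
 \sum_{j,k,\lambda}\dim\Tor_j^{\sG}(\sB,\C)^k_\lambda\;q^{(j-k)/2}\rho^{d(\lambda)}<\infty.
\]
\end{proposition}

\subsection{Factorization by slope}
Choose a linear form $\varphi$ on $\mathbb Z^3$ with positive coefficients that are linearly independent over $\mathbb Q$. Identify the bidegree $(\lambda,k)$ with the vector $(\varphi(\lambda),k)$ in the plane. Call a homogeneous element $y$ of slope $\theta$ \emph{semistable} if no component of $\Delta y$ has a left factor of slope greater than $\theta$. Together with $1$, these elements span a subalgebra $\sG(\theta)$. By coassociativity, the components of $\Delta$ of slope $\theta$ make it a braided bialgebra. We have $\sG(0)=\sB$, and semistable elements of depth one lie in $\sL$.

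\begin{lemma}\label{slope}
The algebra $\sG$ has a filtration whose associated graded algebra is a twisted tensor product of the $\sG(\theta)$.
\end{lemma}
\begin{proof}
A sequence $\Pi$ of bidegrees defines a polygonal path and a component $\Delta_\Pi$ of the iterated coproduct. Let $\|y\|$ be the greatest Euclidean length of the upper concave hull of a path $\Pi$ with $\Delta_\Pi y\ne0$. A path for $yy'$ is a sum of paths for $y$ and $y'$. Length is additive for Minkowski sums of concave paths, and it decreases strictly when a concave path is lowered. So $\|yy'\|\le\|y\|+\|y'\|$, and we filter by $\|\cdot\|$.

Suppose that $\Pi$ has strictly decreasing slopes and length $\|y\|$. Then $\Delta_\Pi y$ is a sum of tensors of semistable elements, since otherwise a refinement of $\Pi$ would have a longer hull. These maps $\Delta_\Pi$ embed $\gr\sG$ in $\bigotimes_\theta\sG(\theta)$.

Conversely, multiply semistable elements $y_1,\dots,y_n$, whose bidegrees are the edges of $\Pi$, in any order. Every path for the product lies on or below $\Pi$, and $\Delta_\Pi$ sends the product to $y_1\otimes\dots\otimes y_n$ times the braiding scalar of the reordering. This gives surjectivity and the commutation rule.
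\end{proof}

\subsection{The estimate}
\begin{proof}[Proof of Proposition~\ref{tor}]
For $\theta>0$, filter $\sG(\theta)$ by powers of its augmentation ideal. The associated graded bialgebra is generated by primitive elements, so Theorem~\ref{PBW} applies. Let $y$ run over the resulting PBW generators for all $\theta>0$. Write $(\lambda_y,k_y)$ for the bidegree, so that $k_y\ge1$, and $n_y\in\{2,4,\infty\}$ for the height. Put $T_y=q^{-k_y/2}\rho^{d(\lambda_y)}$. By Lemma~\ref{slope}, the K\"unneth formula and the periodic resolution over $\C[y]/(y^{n_y})$, our sum is at most
\begin{equation}\label{eq:prod}
 \prod_y\frac{1+q^{1/2}T_y}{1-qT_y^{n_y}},
\end{equation}
provided the denominators are positive. A denominator is omitted when $n_y=\infty$.

The Hilbert series of $\sG$ is $\sB(\rho)\prod_y\sum_{n<n_y}T_y^n$. Lemma~\ref{hilb} therefore gives $\sum T_y<\infty$. Since $\sB(\rho)$ has degree ten, it also gives $d(\lambda_y)\le8k_y$. Hence $T_y<q^{-k_y/4}$, and \eqref{eq:prod} converges if $n_yk_y\ge4$ for every $y$.

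It remains to exclude $k_y=1$, $n_y=2$. In that case $\bq(\lambda_y,\lambda_y)=-1$. By the choice of $\varphi$, all elements of depth one in $\sG(\theta)$ have degree $\lambda_y$. So the relation of depth two that limits the height of $y$ is a nonzero element of $\sL_{\lambda_y}\otimes\sL_{\lambda_y}$ with product zero. This contradicts Lemma~\ref{layer}(2).
\end{proof}

\section{Factorization and analytic continuation}\label{sec:cont}
\subsection{A direct image at the origin}
The sheaf $\cI$ lives on $\cX\times\cS$, where $\cS$ parametrizes the points whose colors have positive depth. A superscript $\times$ will mean that no point is at $0$. For $l\in\mathbb Z/4\mathbb Z$, let $\cK_l$ be the sheaf $\cK(f(F,T)^l)$ on $\cX^\times$, or its pullback to $\cX^\times\times\cS^\times$. Put
\[
 A_l=\sum_{F\bar F\text{ squarefree}}\ \sum_{T\nmid N}\chi_F(T^lN)u^{\deg F}v^{\deg N}.
\]
Here $T\nmid F$ automatically, and
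\begin{equation}\label{eq:AAl}
 (1-v^4)A=\sum_{l=0}^3v^lA_l.
\end{equation}
By Lemma~\ref{colors}, $A_l$ is the generating series of the traces of $\cI\otimes\cK_l$ on $\cX^\times\times\cS^\times$.

Let $\jmath:\cX^\times\times\cS^\times\to\cX\times\cS^\times$ be the inclusion. Thus only points of depth zero may reach the origin. Put $\mathcal Q_l=R\jmath_*(\cI\otimes\cK_l)$, and let $A_l^*$ be the generating series of its traces. Let $t_l(m,n)$ be its trace at the configuration $(T^m,T^n,T^m)$, and define a $4\times4$ matrix by
\[
 \Lambda_{l,l'}=\sum_{m\ge0}\ \sum_{n\equiv l'-l\ (4)}t_l(m,n)u^mv^n.
\]
A rational point of $\cX\times\cS^\times$ is the union of some $(T^m,T^n,T^m)$ and a configuration away from $0$, with image $(F,N,\bar F)$ say. The stalk of $\mathcal Q_l$ factors according to \eqref{eq:fact}. The Kummer factor has trace $\chi_{T^m}(N)\chi_F(T^n)=\chi_F(T)^n$. Hence, as formal power series,
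\begin{equation}\label{eq:matrix}
 A_l^*=\sum_{l'}\Lambda_{l,l'}A_{l'}.
\end{equation}

\subsection{Convergence}
\begin{lemma}\label{wt}
There is a constant $c$ such that the summand of $\mathcal Q_l$ of degree $\lambda$ coming from depth $k$ has weights at most $|\lambda|-k+c$.
\end{lemma}
\begin{proof}
Look at a constituent near a general point of its support. By factorization, its weight exceeds $|\lambda|-k$ by the same amount as the weight of some constituent of $R\jmath_*(\cI^0\otimes\cK_l)$, supported at the origin of some $\cX_\gamma$, exceeds $|\gamma|$. It suffices to show that only finitely many $\gamma$ have such a constituent. The Verdier dual of this sheaf is an extension by zero. Separating negative and positive points shows that $\Phi$ of the dual has Hilbert series $\sB(t)^2$, a polynomial. Since $\Phi$ is exact and does not kill a sheaf supported at the origin, the claim follows.
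\end{proof}

\begin{lemma}\label{conv}
If $0<\rho<\min(\rho_q,q^{1/32})$, then $A_l^*$ converges absolutely for $|u|\le\rho^2/q$ and $|v|\le q^{-1/2}$.
\end{lemma}
\begin{proof}
By the trace formula, Deligne's theorem and Lemma~\ref{wt}, it suffices to prove
\begin{equation}\label{eq:betti}
 \sum_{j,k,\lambda}\dim H_c^j(\mathcal Q_l)^k_\lambda\;q^{(j-k)/2}\rho^{d(\lambda)}<\infty.
\end{equation}
We work over $\C$ and identify $\C^\times$ radially with $\{|z|>1/2\}$. Let $\Omega$ be the space of configurations in $\{|z|\ge1/2\}$ with only points of depth zero on the boundary circle. Collapsing the circle gives a proper map $\Omega\to\cX\times\cS^\times$. Each configuration has small neighborhoods that are products of symmetric powers of discs. Intersecting the discs with $\{|z|>1/2\}$ is a stratified homotopy equivalence. So the direct image to $\Omega$ from its interior is simply the restriction of $\cI\otimes\cK_l$, and
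\[
 H_c^*(\mathcal Q_l)=H_c^*(\Omega,\cI\otimes\cK_l).
\]

Cut $\{|z|\ge1/2\}$ into the point $1/2$, the ray $(1/2,\infty)$, and the remainder. The remainder is homeomorphic to a closed upper half-plane. Stratify $\Omega$ by the colors lying in each part. On each stratum the Kummer factors between the parts, and $\cK_l$, are trivial, since the logarithms involved have continuous branches. The sheaf is thus an external product of three factors, which we evaluate by Theorem~\ref{KS}.

The point contributes $\Tor_j^{\sB}(\C,\C)$ in degree $-j$. Using the PBW generators of $\sB$, with heights $n_e$, its contribution to \eqref{eq:betti} is at most
\[
 \prod_e\frac{1+q^{-1/2}\rho^{d(e)}}{1-q^{-1}\rho^{n_ed(e)}}.
\]
This is finite because $n_ed(e)\le4$ for all six roots. The ray contributes $\sG$ in degree zero, and Lemma~\ref{hilb} applies.

In the half-plane, the boundary line carries $\sB$ and each other occupied horizontal line carries $\sG_+$. We obtain the cobar complex with terms $\sB\otimes\sG_+^{\otimes j}$. By the self-duality of $\sG$, it is dual to the bar complex computing $\Tor^{\sG}(\sB,\C)$. So Proposition~\ref{tor} applies. The product of these three convergent series bounds \eqref{eq:betti}.
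\end{proof}

\subsection{The polar matrix}
\begin{lemma}\label{inverse}
The entries of $\mathcal D\Lambda^{-1}$ are polynomials.
\end{lemma}
\begin{proof}
Put
\[
 Z_{l,l'}=\sum_{\substack{T\nmid FN\\\deg N\equiv l'-l\ (4)}}h(F,N)\chi_F(T)^lu^{\deg F}v^{\deg N}.
\]
We repeat the preceding arguments with $\cI^0$ in place of $\cI$. Now every point may lie on the boundary. By translation, the space of nonempty configurations in a closed half-plane, or in a half-closed interval, has a factor $[0,\infty)$ along which the sheaf is constant. Its compactly supported cohomology vanishes. Cutting along $[1/2,\infty)$, we see that the direct image has no compactly supported cohomology for $\lambda\ne0$. So \eqref{eq:matrix}, separated by $\deg N\bmod4$, says that $\Lambda^{-1}=(Z_{l,l'})$.

Next fix $n\bmod4$. Let $Z'_l$ be the series of $h(F,N)\chi_F(T)^l\chi_F(T-1)^n$ over configurations avoiding $0$ and $1$. Take the direct image at $0$ again. The local factors $\Lambda$ are unchanged. The cut now leaves $[1/2,1)$, which contributes only when it is empty, and $(1,\infty)$, which contributes the finite-dimensional space $\sB$. Hence the series $P_l=\sum_{l'}\Lambda_{l,l'}Z'_{l'}$ are polynomials, and
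\[
 Z'_l=\sum_{l'}Z_{l,l'}P_{l'}.
\]
Multiply by $\sum_m\sum_{n'\equiv l}h(T^m,T^{n'})u^mv^{n'}$ and sum over $l$. This restores the prime $T$. After the translation $T\mapsto T+1$, the left side is $\sum_{l'}Z_{n,l'}$. By Proposition~\ref{top}, the right side is $\sum_{l'}Z^{(l')}P_{l'}$, where $Z^{(l')}$ is the part of \eqref{eq:Z} with exponent of $v$ congruent to $l'$.

Finally, $\mathcal DZ$ is a polynomial, and $\mathcal D$ is a polynomial in $u$ and $v^4$. Separating the exponents of $v$ modulo four shows that each $\mathcal DZ_{n,l'}$ is a polynomial.
\end{proof}

\begin{proposition}\label{large}
The function $(1-q^2u)(1-q^6u^4)^2A(u,q^{-1/2})$ is holomorphic for $|u|<q^{-1}\min(\rho_q,q^{1/32})^2$.
\end{proposition}
\begin{proof}
By \eqref{eq:AAl}, \eqref{eq:matrix} and Lemma~\ref{inverse}, $(1-v^4)\mathcal DA$ is a combination of the $A_l^*$ with polynomial coefficients. Apply Lemma~\ref{conv} and put $v=q^{-1/2}$.
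\end{proof}

\section{Continuation for every constant field}\label{sec:small}
\begin{proposition}\label{small}
The function $(1-q^2u)(1-q^6u^4)^2A(u,q^{-1/2})$ is holomorphic for $|u|<q^{-7/5}$.
\end{proposition}

\subsection{Gauss sums}
Put $u=Q^{-s}$, $v=q^{-w}$, $\nu=s+w$, $\sigma=\Re s$ and $\tau=\Re w$. Write $|N|=q^{\deg N}$ and $|F|_2=Q^{\deg F}$. Primes of $\F_q[T]$ are called $P$, with $p=|P|$, and primes of $\F_Q[T]$ are called $\pi$. Let $F_P$ be the part of $F$ above $P$. With the usual additive character $e_Q$, put
\[
 G(V,F)=\sum_{x\bmod F}\chi_F(x)e_Q(\iota Vx/F).
\]
The factor $\iota$ changes the usual Gauss sum by the sign $\chi(\iota)^{\deg F}$. We use the following facts.

First, by \cite[Section~2.2]{Hong}, $G(V,FF')=\chi_F(F')^2G(V,F)G(V,F')$ for coprime moduli, and $G(N,R)=|R|$ for squarefree $R\in\F_q[T]$ prime to $N$. The sum $G(V,\pi^j)$ vanishes if $v_\pi(V)<j-1$. For $1\le j\le3$ it has modulus $|\pi|_2^{j-1/2}$ if $v_\pi(V)=j-1$, and vanishes otherwise.

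Second, for monic $V$ put
\[
 \Psi_j(V,\nu)=(1-Q^{4-4\nu})^{-1}\sum_{\deg F\equiv j\ (4)}G(V,F)|F|_2^{-\nu}.
\]
By results of Hoffstein and Patterson (see \cite[(4.1)--(4.2)]{DFL2} or \cite[Section~3]{Hong}), $(1-Q^{5-4\nu})\Psi_j$ is a polynomial in $Q^{-\nu}$ of degree at most $\deg V+1$, and
\begin{equation}\label{eq:kubota}
 (1-Q^{5-4\nu})\Psi_j(V,\nu)=|V|_2^{1-\nu}\sum_{j'}M_{jj'}\Psi_{j'}(V,2-\nu).
\end{equation}
The $M_{jj'}$ are Laurent polynomials in $Q^{-\nu}$ depending only on $\deg V\bmod4$.

Third, for a Dirichlet character $\psi$ modulo $M$ and $\Re s\ge1/2+\delta$, the Riemann hypothesis bounds both $(1-q^{1-s})L_q(s,\psi)$ and $1/L_q(s,\psi)$ by $O(|M|^\eps)$. The same holds over $\F_Q$; see \cite[Section~6.1]{Hong}.

Finally, let $c\in\F_q[T]$ be monic and let $n$ be a quotient of monic polynomials over $\F_q$. Define $H_c(F,n)$ as in \eqref{eq:H}, with the condition $c([x,F]-n)\in F\bar F\,\F_q[T]$. The function $N\mapsto H_c(F,N/c)$ modulo $F\bar F$ is invariant under $\F_q^\times$, and its Fourier transform is $G(cN,F)$. The functional equation for even characters therefore gives
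\begin{equation}\label{eq:poisson}
 (1-q^w)\sum_{c\mid N}G(N,F)|N|^{w-1}=(1-q^{1-w})\frac{|F|_2^w}{|c|}\sum_nH_c(F,n)|n|^{-w}.
\end{equation}
Both sides continue to entire functions, of size $O(|c|^{\tau-1}|F|_2^{O(1)})$ for bounded $\tau$.

\subsection{A series in four variables}
Let $\phi_\pi=1$ if $\pi\mid F$, and $\phi_\pi=|\pi|_2^{3-4\nu}$ otherwise. For new variables $z$ and $\xi$, always with $\Re\xi>3/2$, put
\[
 \psi_\pi=\frac{|\pi|_2^{-z}\phi_\pi-|\pi|_2^{-\xi}}{1-|\pi|_2^{-\xi}},\qquad
 \omega_P=\begin{cases}1-\prod_{\pi\mid P}\psi_\pi,&P\nmid N,\\\prod_{\pi\mid P}(1-\psi_\pi),&P\mid N.\end{cases}
\]
For $\tau<0$, $\Re\nu>3/2$ and $\Re z\ge0$, define the absolutely convergent series
\[
 \mathcal Z=(1-q^w)\sum_{N,F}G(N,F)|F|_2^{-\nu}|N|^{w-1}\prod_P\omega_P.
\]
When $z=0$ and $\xi=4\nu-3$, the weight $\psi_\pi$ is the indicator of $\pi\mid F$. The sum is then restricted to squarefree $F\bar F$, and \eqref{eq:poisson} gives
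\begin{equation}\label{eq:special}
 \mathcal Z=(1-q^{1-w})A(u,v).
\end{equation}

\begin{lemma}\label{tubes}
The function $\mathcal D\mathcal Z$ continues holomorphically to a connected tube containing
\[
 R_1=\{\tau<\tfrac12,\ \Re\nu>\tfrac32,\ \Re z>-\tfrac34\},\qquad
 R_3=\{\sigma>\tfrac12,\ 1<\tau<\tfrac32,\ \Re z>-\tfrac12\},
\]
and the image $R_2$ of $R_1$ under $(s,w,z)\mapsto(s,2-2s-w,z+4\nu-4)$.
\end{lemma}
\begin{proof}
All estimates are locally uniform, and $\delta>0$ depends on the compact set.

\emph{The region $R_1$.} Here $\psi_\pi=|\pi|_2^{-z}+O(|\pi|_2^{-3/4})$ if $\pi\mid F$, and $\psi_\pi=O(|\pi|_2^{-3/2})$ otherwise. Write $F=RF'$, where $R$ is the product of the $P$ with $F_P=P$. For fixed $F'$, the sum over $N$ and $R$ is an Euler product, up to a factor of modulus one. At $P\nmid F'\bar F'$ its factor is
\[
 \bigl(1-\overline{\chi_{F'}(P)}p^{w-1}\bigr)^{-1}-\chi_{F'}(P)^2p^{1-2\nu-2z}+O(p^{-3/2}).
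\]
These primes give $L_q(1-w,\overline{\chi_{F'}})/L_q(2\nu+2z-1,\chi_{F'}^2)$ times a bounded product. After multiplication by $1-q^w$, this is $O(|F'|_2^\eps)$.

At the other primes we sum absolutely over $F'_P$ and $v_P(N)$. If $P\nmid N$, then $F'_P$ is one of the two factors of a split prime. We have $\omega_P=O(1)$, and the contribution is $O(p^{1/2-\Re\nu})$. If $P\mid N$, each $\pi\mid F'_P$ has exponent at least two and contributes $O(|\pi|_2^{3/4-3/2})$. The power of $P$ in $N$ contributes $O(p^{-1/2})$. The total is $O(p^{-1-\delta})$, so the sum over $F'$ converges.

The same estimate, with imaginary translates of $w$, applies to the parts of $\mathcal Z/(1-q^w)$ with prescribed $\deg F$ and $\deg N$ modulo four. They become holomorphic on $R_1$ after multiplication by $1-q^{4w}$.

\emph{The region $R_2$.} We have $G(V\pi^4,\pi^j)=0$ for $1\le j\le3$. Its value is $|\pi|_2^4-|\pi|_2^3$ for $j=4$, and $|\pi|_2^4G(V,\pi^{j-4})$ for $j>4$. It follows that inserting the weight $\phi_\pi$ turns $\Psi_j(V,\nu)$ into
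\[
 (1+|\pi|_2^{4-4\nu})\Psi_j(V,\nu)-\Psi_j(V\pi^4,\nu).
\]
Hence, for squarefree $E$, the series weighted by $\prod_{\pi\mid E}\phi_\pi$ satisfies \eqref{eq:kubota} with an extra factor $|E|_2^{4-4\nu}$. Now expand
\[
 \prod_P\omega_P=\sum_Eb(N,E)|E|_2^{-z}\prod_{\pi\mid E}\phi_\pi.
\]
The coefficients involve $\xi$ but not $s,w,z$, and they grow at most polynomially. Sum over $F$ first. Then $(1-Q^{5-4\nu})\mathcal Z$ converges for $0<\Re\nu<2$, $\tau<-C$, $\Re z>C$, with $C$ large. This tube meets $R_1$ and $R_2$. In it, \eqref{eq:kubota} expresses the function through the parts considered above, evaluated at $(s,2-2s-w,z+4\nu-4)$. Since
\[
 1-Q^{5-4\nu}=1-q^{10}u^4v^8,\qquad1-q^{4(2-2s-w)}=1-q^8u^4v^4,
\]
we obtain the continuation to $R_2$.

\emph{The region $R_3$.} Write $\omega_P=\omega_P^0+\mathbf 1_{P\mid N}\omega_P^1$, expand the product, and apply \eqref{eq:poisson} for each $F$. Since $\omega_P^1=O(p^{-3/2})$ for $P\nmid F\bar F$, this continues $\mathcal Z$ to $\sigma>C$, $-1<\tau<3/2$, $\Re z>0$. That tube meets $R_1$ and $R_3$.

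For fixed $n$, the sum $H_c(F,n)$ is the product of its local versions. Indeed, the cross factors from the Chinese remainder theorem cancel, because $\chi_F(\bar F')\chi_{F'}(\bar F)=1$. For $\tau>1$ we thus have
\[
 \mathcal Z=(1-q^{1-w})\sum_n|n|^{-w}\prod_PE_P(n),\qquad
 E_P(n)=\sum_{F_P}\frac{\omega_P^0H_1(F_P,n)+\omega_P^1p^{-1}H_P(F_P,n)}{|F_P|_2^s},
\]
where the congruences are now read at $P$ only. In $R_3$ we have $\psi_\pi=|\pi|_2^{-z}+O(|\pi|_2^{-1})$ if $\pi\mid F$, and $\psi_\pi=O(|\pi|_2^{-3/2})$ otherwise. In particular $\omega_P^0,\omega_P^1=O(p)$. The factor $E_P(n)$ vanishes if $v_P(n)<-1$. There are four other cases.
\begin{itemize}
\item If $v_P(n)=-1$, only $H_P(1,n)$ survives, and $E_P(n)=O(p^{-5/2})$.
\item If $v_P(n)=0$, the terms with $P\mid F_P$ vanish. For split $P$ we have $H_1(\pi^j,n)=\chi_\pi(n)^j$. The value of $p^{-1}H_P(\pi^j,n)$ is the same for $j\ge2$, and is zero for $j=1$. So
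\[
 E_P(n)=1+\sum_{\pi\mid P}\bigl(\chi_\pi(n)|\pi|_2^{-s}-\chi_\pi(n)^2|\pi|_2^{-2s-z}\bigr)+O(p^{-1-\delta}).
\]
This also holds for inert $P$.
\item If $v_P(n)=1$, orthogonality leaves only $F_P=1$ and the term $H_1(P,n)$, which has modulus one. So $E_P(n)=O(1)$.
\item If $v_P(n)\ge2$, counting solutions gives $|H_c(F,n)|\le|c|\,|(F,\bar F)|$. So $E_P(n)=O(p)$.
\end{itemize}
Let $\chi^{(n)}$ be the character $F\mapsto\chi_F(n)$. The primes with $v_P(n)=0$ give
\[
 L_Q(s,\chi^{(n)})/L_Q\bigl(2s+z,(\chi^{(n)})^2\bigr)
\]
times a bounded product. After multiplication by $1-q^2u$, the sum over $n$ is therefore dominated by the convergent product
\[
 \prod_P\Bigl(1+O\bigl(p^\eps(p^{\tau-5/2}+p^{-\tau}+p^{1-2\tau})\bigr)\Bigr).\qedhere
\]
\end{proof}

\subsection{The convex hull}
\begin{proof}[Proof of Proposition~\ref{small}]
By Bochner's theorem~\cite{Boc}, a holomorphic function on a connected tube extends to its convex hull. In the coordinates $(\sigma,\tau,\Re z)$, take boundary points of $R_1,R_2,R_3$ as follows:
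\[
 \tfrac1{10}\bigl(1,\tfrac12,-\tfrac34\bigr)+\tfrac3{10}\bigl(1,-\tfrac12,\tfrac54\bigr)+\tfrac6{10}\bigl(\tfrac12,1,-\tfrac12\bigr)=\bigl(\tfrac7{10},\tfrac12,0\bigr).
\]
The hull contains $(\sigma,1/2,0)$ for large $\sigma$, hence for all $\sigma>7/10$. There $\Re(4\nu-3)>9/5$, so we may specialize as in \eqref{eq:special}. The resulting function is periodic in $s$ by the identity theorem, and so is a function of $u$ on $|u|<q^{-7/5}$.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\label{sec:proof}
\subsection{The first moment}
\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{large} and~\ref{small}, $A(u,q^{-1/2})$ is meromorphic for $|u|<q^{-3\theta_q}$. It has at most a simple pole at $u=q^{-2}$ and double poles at the four roots of $q^6u^4=1$. Put $m=g/3+1$, and move the circle in Cauchy's formula for the coefficient of $u^m$ to $|u|=q^{-3\theta_q-3\eps}$. The new circle contributes $O(q^{(\theta_q+\eps)g})$. The residues contribute
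\[
 C'q^{2g/3}+(\alpha_r'g+\beta_r')q^{g/2},
\]
where $\alpha'_r,\beta'_r$ depend only on $q$ and $r\equiv m\pmod4$. Both our error and that of \eqref{eq:hong} are $o(q^{g/2})$, so the constants agree with those of \eqref{eq:hong}.
\end{proof}

\subsection{The numerical ranges}
\begin{proof}[Proof of Corollary~\ref{cor}]
Let $S(q,\kappa)$ be the left side of \eqref{eq:rhoq} at $\rho=q^\kappa$. For $\kappa\le1/32$ it decreases with $q$, and $S(q,\kappa)<1$ implies $\rho_q>q^\kappa$. Direct evaluation gives
\[
 S(10^6,\tfrac1{32})<0.61,\qquad S(6000,0)=\frac{73}{\sqrt{6000}}+\frac{312}{6000}<0.995,\qquad S(43,-\tfrac15)<0.76.
\]
These inequalities give (1), (2) and (3), respectively. Part (4) holds because $\theta_q\le7/15$.
\end{proof}

\end{document}
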